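\documentclass[leqno,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ep}{\varepsilon}
\newcommand{\hbeta}{\widehat\beta}
\newcommand{\debias}{\widehat\beta^{\rm d}}
\newcommand{\df}{\widehat{\mathsf{df}}}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{A short proof of asymptotic normality for de-biased\\ convex regularized estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short, self-contained proof is given of a theorem of Bellec and Zhang on linear regression with correlated Gaussian design and $p/n\le\gamma$: the de-biased version of a convex regularized estimator is asymptotically normal in most directions. The theorem is obtained at full strength. The penalty is any convex function if $\gamma<1$ and any strongly convex function otherwise, the covariance and the coefficient vector are unrestricted, and all four variance normalizations are covered.

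The simplification comes from an elementary inequality by which the norm of the residuals dominates the estimation error. It yields at once the upper bound on the risk and the lower bound on the residuals that occupy most of the original proof. Stein's formula is then needed in a single direction, and no exceptional event has to be constructed.
\end{abstract}

\section{Introduction}

We observe $(y,X)$ from the linear model
\begin{equation}\label{model}
y=X\beta+\ep .
\end{equation}
The rows of $X\in\R^{n\times p}$ are iid $N(0,\Sigma)$ with $\Sigma$ invertible, and $\ep\sim N(0,\sigma^2I_n)$, $\sigma>0$, is independent of $X$. Inference on the scalar $\theta=\langle a_0,\beta\rangle$ is to be based on
\begin{equation}\label{estimator}
\hbeta=\argmin_{b\in\R^p}\ \|y-Xb\|^2/(2n)+g(b),
\end{equation}
where the penalty $g:\R^p\to\R$ is convex. We write $h=\hbeta-\beta$ for the error and $r=y-X\hbeta$ for the residuals.

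\subsection{De-biasing when $p$ and $n$ are comparable}

The penalty biases $\hbeta$. For the Lasso, adding a linear function of the residuals restores asymptotic normality when $\beta$ is sparse enough \cite{ZZ,vdG,JMa}. For denser $\beta$ the correction must be rescaled by the degrees-of-freedom of the estimator \cite{JMb,MM,BZdof}. Bellec and Zhang \cite{BZ} proved that the rescaled correction works for general convex penalties and arbitrary $\Sigma$, in all but a small set of directions $a_0$. This is their Theorem~3.7, which they deduce together with the single-direction Theorem~3.6 (we use the numbering of the arXiv version). Both are proved below.

\paragraph{Later work.}
The method of \cite{BZ} has been extended to robust losses \cite{BSZ,BS} and to single-index models \cite{Bsingle}. Other techniques treat the Lasso with correlated design \cite{CMW}, and smooth losses with quadratic penalty and non-Gaussian design \cite{Louart}. The normality results for coefficients in these papers restrict the penalty, the spectrum of $\Sigma$ or the size of the risk. We know of no proof of the full theorem other than the original one.

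\subsection{The residuals dominate the error}

Take $\Sigma=I_p$ and $\|a_0\|=1$ for this discussion. The normal approximation of \cite{BZ} applies when the derivative of $r$ with respect to $Xa_0$ is small compared with $r$. In essence this asks that
\[
n\langle a_0,h\rangle^2\ll\|r\|^2 .
\]
For most directions $\langle a_0,h\rangle^2\ll\|h\|^2$, so the real task is to show that $n\|h\|^2$ is at most of order $\|r\|^2$. In \cite{BZ} each side is compared with the risk $R_*$ of a deterministic oracle. One argument bounds $\|h\|$ from above. A longer one bounds $\|r\|$ from below, using two further second order Stein identities and four remainder terms.

We compare the two sides directly. The residual vector is the image of $(-h,\sigma)$ under the standard Gaussian matrix $[X,\ep/\sigma]$. If $p/n\le\gamma<1$, this matrix shrinks no vector below the scale $\sqrt n$. If $g$ is strongly convex, small residuals force $\hbeta$ to be near the minimizer of $g$; that point is deterministic, and a Gaussian matrix is unlikely to shrink a fixed vector. In both cases
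\begin{equation}\label{idea}
\sigma^2+\|h\|^2\le K\,\|r\|^2/n
\end{equation}
for a random factor $K$ with bounded moments. Inserting \eqref{idea} in the monotonicity inequality between $\hbeta$ and the oracle bounds $x+1/x$, where $x=\|r\|/\sqrt{nR_*}$. The upper and lower bounds on $\|r\|$ thus come from the same line.

\subsection{How the paper is organized}

Section~\ref{sec:stein} proves the Gaussian inequality that we need. Section~\ref{sec:results} states the theorems and compares the two proofs. Section~\ref{sec:proofs} proves the theorems. Appendix~\ref{sec:appendix} derives moment bounds for Gaussian singular values from their classical tail bounds. Apart from those tail bounds, we use only textbook facts, such as Rademacher's theorem and the completeness of the Hermite polynomials.

\subsection{Notation}

The Euclidean, operator and Frobenius norms are $\|\cdot\|$, $\|\cdot\|_{op}$ and $\|\cdot\|_F$. For a matrix $A$ with $k$ columns, $s_{\min}(A)=\min\{\|Av\|:v\in S^{k-1}\}$, where $S^{k-1}$ is the unit sphere of $\R^k$. Canonical basis vectors are denoted by $e_i$, and $\Phi$ is the $N(0,1)$ distribution function.

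All objects are indexed by $n$, which is taken large enough. For nonnegative random variables we write
\[
A\lesssim B\quad\text{if}\quad A\le KB\ \text{ a.s., for some $K\ge0$ with }\ \limsup_n\E[K^q]<\infty\ \text{ for all }q\ge1 .
\]
By H\"older's inequality such relations can be chained, added and multiplied. If $B$ is deterministic, $A\lesssim B$ gives $\E[A^q]=O(B^q)$ for each $q$, and hence $A=O_\P(B)$.

\section{Linear approximation in Stein's formula}\label{sec:stein}

The first bound below is the Gaussian Poincar\'e inequality. The second is the classical $L_2$ bound for the Gaussian divergence \cite[Section 1.3]{Nualart}; see also \cite{Stein,BZsure}. Their use as a normal approximation is due to \cite[Section 2]{BZ}. One Hermite expansion proves both.

\begin{lemma}\label{lem:gauss}
Let $z\sim N(0,I_n)$. Let $f:\R^n\to\R^n$ be locally absolutely continuous on almost every line parallel to a coordinate axis, with $\E\|f(z)\|^2+\E\|\nabla f(z)\|_F^2<\infty$. Then, with $\bar f=\E f(z)$,
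\[
\E\|f(z)-\bar f\|^2\le\E\|\nabla f(z)\|_F^2,\qquad
\E\big[\big(z^\top f(z)-\dv f(z)-z^\top\bar f\big)^2\big]\le2\,\E\|\nabla f(z)\|_F^2 .
\]
\end{lemma}

\begin{proof}
We may subtract $\bar f$ and assume $\bar f=0$. Expand $f=\sum_{\alpha\ne0}c_\alpha H_\alpha$, with $c_\alpha\in\R^n$, in the orthonormal Hermite basis. This basis satisfies $(z_i-\partial_i)H_\alpha=\sqrt{\alpha_i+1}\,H_{\alpha+e_i}$. Integration by parts along lines gives $\E[H_\alpha\partial_if]=\sqrt{\alpha_i+1}\,c_{\alpha+e_i}$. By Parseval's identity, with $|\alpha|=\sum_i\alpha_i$,
\begin{equation}\label{parseval}
\E\|\nabla f\|_F^2=\sum_{\alpha\neq0}|\alpha|\,\|c_\alpha\|^2\ge\E\|f\|^2 .
\end{equation}
If the expansion is finite, the coefficient of $H_\alpha$ in $z^\top f-\dv f$ is $\sum_{i:\alpha_i\ge1}\sqrt{\alpha_i}\,(c_{\alpha-e_i})_i$. By the Cauchy--Schwarz inequality,
\[
\E\big[(z^\top f-\dv f)^2\big]\le\sum_\alpha|\alpha|\sum_{i:\alpha_i\ge1}(c_{\alpha-e_i})_i^2
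=\sum_{\alpha\ne0}(|\alpha|+1)\|c_\alpha\|^2\le2\,\E\|\nabla f\|_F^2 .
\]
In general, \eqref{parseval} shows that the truncated expansions and their gradients converge to $f$ and $\nabla f$ in $L_2$, so Fatou's lemma applies.
\end{proof}

\section{De-biasing with a general convex penalty}\label{sec:results}

\subsection{Assumption}

\begin{assumption}\label{assum}
The constants $\gamma>0$ and $\mu\ge0$ satisfy $\mu>0$ or $\gamma<1$. Along a sequence of problems \eqref{model}--\eqref{estimator} we have $n,p\to\infty$, $p/n\le\gamma$, and
\begin{equation}\label{monotone}
\langle d'-d,\ b'-b\rangle\ge\mu\|\Sigma^{1/2}(b'-b)\|^2
\quad\text{whenever } d\in\partial g(b),\ d'\in\partial g(b').
\end{equation}
Directions $a_0$ are deterministic and satisfy $\|\Sigma^{-1/2}a_0\|=1$.
\end{assumption}

This is Assumption~3.1 of \cite{BZ}. Condition \eqref{monotone} says that $g(b)-\mu\|\Sigma^{1/2}b\|^2/2$ is convex. The objective in \eqref{estimator} is therefore almost surely strongly convex, and $\hbeta$ exists and is unique.

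\subsection{The de-biased vector and the variance estimates}

Let $\widehat H$ be the Jacobian of $y\mapsto X\hbeta$ for fixed $X$, and set
\[
\df=\tr\widehat H,\qquad \debias=\hbeta+(n-\df)^{-1}\Sigma^{-1}X^\top r .
\]
Let $z_0=X\Sigma^{-1}a_0$ and $X_0=X-z_0a_0^\top$. Then $z_0\sim N(0,I_n)$ is uncorrelated with $(\ep,X_0)$, hence independent of it. Write $\E_0$ and $\Var_0$ for the mean and variance given $(\ep,X_0)$. With $(\ep,X_0)$ held fixed, regard $f(z_0)=X\hbeta-y=-r$ as a function of $z_0$. The two statistics of interest are
\begin{align*}
\xi_0&=z_0^\top f(z_0)-\dv f(z_0),\\
T&=(n-\df)\langle a_0,\debias-\beta\rangle=z_0^\top r+(n-\df)\langle a_0,h\rangle .
\end{align*}
Lemma~\ref{lem:deriv} shows that these derivatives exist, and that $\df<n$, almost surely. Throughout, $V_0$ stands for any one of
\begin{equation}\label{variances}
\begin{gathered}
\Var_0[\xi_0],\qquad \|r\|^2,\qquad
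\widehat V(\theta)=\|r\|^2+\|I_n-\widehat H\|_F^2\,\langle a_0,h\rangle^2,\\
\check V(a_0)=\|r\|^2+\|I_n-\widehat H\|_F^2\,(z_0^\top r)^2/(n-\df)^2 .
\end{gathered}
\end{equation}

\subsection{Asymptotic normality}

The oracle and its risk are
\[
\beta^*=\argmin_{b\in\R^p}\ \|\Sigma^{1/2}(b-\beta)\|^2/2+g(b),\qquad
R_*=\sigma^2+\|\Sigma^{1/2}(\beta^*-\beta)\|^2 .
\]
We measure the distance to normality by
\[
\Delta(a_0)=\sup_{x\in\R}\Big\{\big|\P(\xi_0/V_0^{1/2}\le x)-\Phi(x)\big|+\big|\P(T/V_0^{1/2}\le x)-\Phi(x)\big|\Big\}.
\]
The first result is \cite[Theorem 3.6]{BZ}, with a rate added.

\begin{theorem}\label{thm:one}
Suppose that Assumption~\ref{assum} holds and that $\langle a_0,h\rangle^2/R_*\to0$ in probability. Then $\rho_n=(\E[\langle a_0,h\rangle^2]/R_*+1/n)^{1/2}$ tends to $0$, and there is $Z\sim N(0,1)$ such that, for each $V_0$ in \eqref{variances},
\[
-\xi_0/V_0^{1/2}=Z+O_\P(\rho_n),\qquad T/V_0^{1/2}=Z+O_\P(\rho_n).
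\]
In particular $\Delta(a_0)\to0$.
\end{theorem}

The second is the main theorem \cite[Theorem 3.7]{BZ}, whose absolute constant $C^*$ is here equal to $4$. We use the convention $0/0=0$.

\begin{theorem}\label{thm:main}
Suppose that Assumption~\ref{assum} holds. Given positive numbers $a_p\to\infty$, let
\[
\overline S=\big\{v\in S^{p-1}:\ \E\big[\langle\Sigma^{1/2}v,h\rangle^2/\|\Sigma^{1/2}h\|^2\big]\le4/a_p\big\}.
\]
\begin{enumerate}
\item[(i)] For each $V_0$ in \eqref{variances}, $\ \sup_{a_0\in\Sigma^{1/2}\overline S}\Delta(a_0)\to0$.
\item[(ii)] The relative volume of $\overline S$ in $S^{p-1}$ is at least $1-2e^{-p/a_p}$.
\item[(iii)] At least $p-\|\Sigma\|_{op}\|\Sigma^{-1}\|_{op}\,a_p/4$ indices $j$ satisfy $e_j/\|\Sigma^{-1/2}e_j\|\in\Sigma^{1/2}\overline S$.
\end{enumerate}
\end{theorem}

\paragraph{Comparison with the original proof.}
Proposition~\ref{prop:size} is the new step. It replaces the risk bound \cite[Lemma 5.2]{BZ}, the lower bound on the residuals \cite[Lemmas 5.5--5.7]{BZ}, and the event $\Omega_n$ built from them. With it, the four quantities in \eqref{variances} are handled together in a few lines, without the separate results \cite[Theorem 2.3, Lemmas 3.2 and 3.5]{BZ}. We also dispense with Alexandrov's theorem and eigenvalue interlacing, used there to study $\widehat H$, and with the density of the smallest Wishart eigenvalue.

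Four ideas are taken from \cite{BZ}: conditioning on $(\ep,X_0)$, the perturbation that proves Lemma~\ref{lem:deriv}(ii), the monotonicity inequality between $\hbeta$ and $\beta^*$, and the averaging over directions. The bound $\|J\|_F^2\le\tr J$ in Lemma~\ref{lem:deriv}(i) is the known firm non-expansiveness of the residual map \cite{BT}. Appending $\sigma$ to the error vector is a device also found in \cite{BS}, and locating $\hbeta$ relative to the minimizer of $g$ is a standard use of strong convexity. Finally, \eqref{idea} is a crude form of the approximation $\|r\|^2/n\approx(1-\df/n)^2(\sigma^2+\|\Sigma^{1/2}h\|^2)$, proved in \cite{Bout} by Gaussian moment identities. The crude form needs no such identities, and it is all that the theorems require.

\section{Proofs of the results in Section~\ref{sec:results}}\label{sec:proofs}

Assumption~\ref{assum} is in force throughout. Replace $X$, $\ep$, $a_0$ and $g$ by
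\[
X\Sigma^{-1/2},\qquad \ep/\sigma,\qquad \Sigma^{-1/2}a_0,\qquad b\mapsto\sigma^{-2}g(\beta+\sigma\Sigma^{-1/2}b),
\]
and $\beta$ by $0$. The error becomes $\Sigma^{1/2}h/\sigma$. The quantities $\mu,z_0,\widehat H$ are unchanged, while $r,\xi_0,T,V_0^{1/2},R_*^{1/2}$ are divided by $\sigma$. We may therefore assume $\Sigma=I_p$, $\sigma=1$ and $\beta=0$, except in the proof of Theorem~\ref{thm:main}(iii). Then $h=\hbeta$, $\|a_0\|=1$, and the optimality conditions read
\begin{equation}\label{kkt}
r=\ep-Xh,\qquad X^\top r/n\in\partial g(h),\qquad -\beta^*\in\partial g(\beta^*).
\end{equation}

\subsection{Two-sided bound on $\|y-X\hbeta\|^2/n$}

\begin{proposition}\label{prop:size}
We have $\ 1+\|h\|^2\ \lesssim\ \|r\|^2/n\ \lesssim\ R_*\ \lesssim\ \|r\|^2/n$.
\end{proposition}

\begin{proof}
The $n\times(p+1)$ matrix $G=[X,\ep]$ has iid $N(0,1)$ entries, so $\|G\|_{op}\lesssim\sqrt n$ by Lemma~\ref{lem:sv}. With $u=(-h,1)$ we have $r=Gu$, and the first claim is
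\begin{equation}\label{dominate}
\sqrt n\,\|u\|\lesssim\|r\| .
\end{equation}

If $\mu=0$, then $\gamma<1$, and \eqref{dominate} follows from $\|r\|\ge s_{\min}(G)\|u\|$ and Lemma~\ref{lem:sv}.

If $\mu>0$, let $b_0$ minimize $g$ and put $u_0=(-b_0,1)$. Since $0\in\partial g(b_0)$, \eqref{monotone} and \eqref{kkt} give
\[
n\mu\|u-u_0\|\le\|X^\top r\|\le\|G\|_{op}\|r\| .
\]
Let $\chi=\|Gu_0\|/\|u_0\|$, so that $\chi\le\|G\|_{op}$. By the triangle inequality,
\[
\chi\|u\|\le\|Gu_0\|+\|G\|_{op}\|u-u_0\|\le\|r\|+2\|G\|_{op}\|u-u_0\|\le\Big(1+\frac{2\|G\|_{op}^2}{n\mu}\Big)\|r\| .
\]
Because $u_0$ is deterministic, $\chi$ is the norm of an $N(0,I_n)$ vector. Lemma~\ref{lem:sv} with $k=1$ gives $\sqrt n\lesssim\chi$, which proves \eqref{dominate}.

Now let $u_*=(-\beta^*,1)$, so that $\|u_*\|^2=R_*$. By \eqref{monotone} and \eqref{kkt},
\[
0\le\langle X^\top r+n\beta^*,\ h-\beta^*\rangle=\langle r,\ Gu_*-r\rangle+n\langle u_*,\ u-u_*\rangle .
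\]
Rearranging, and using the Cauchy--Schwarz inequality and \eqref{dominate},
\[
\|r\|^2+nR_*\le\sqrt{R_*}\,\big(\|G\|_{op}\|r\|+n\|u\|\big)\lesssim\sqrt{nR_*}\,\|r\| .
\]
By \eqref{dominate}, $r\ne0$ almost surely. Keeping the first term on the left gives $\|r\|\lesssim\sqrt{nR_*}$, and keeping the second gives $\sqrt{nR_*}\lesssim\|r\|$.
\end{proof}

\subsection{Lipschitz property and derivatives of the residuals}

Let $m=n\mu+s_{\min}(X)^2$. Then $n\lesssim m$: this is clear if $\mu>0$, and follows from Lemma~\ref{lem:sv} otherwise. On the open set $U=\{(\ep,X):m>0\}$, which has probability one, we view $h$ and $r$ as functions of $(\ep,X)$. Set
\[
t=\langle a_0,h\rangle,\qquad J=\partial r/\partial\ep=I_n-\widehat H,\qquad D=\partial r/\partial z_0 ,
\]
so that $D\eta$ is the derivative of $r$ in the direction $(0,\eta a_0^\top)$.

\begin{lemma}\label{lem:deriv}
The functions $h$ and $r$ are locally Lipschitz on $U$, hence almost surely differentiable. Moreover, almost surely,
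\begin{enumerate}
\item[(i)] $\|J\|_F^2\le n$ and $n\lesssim\tr J$;
\item[(ii)] $W=D+tJ$ has rank at most one, and $\|W\|_{op}\le\|r\|/\sqrt m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For two points $(\ep,X)$ and $(\ep',X')$ of $U$, \eqref{monotone} and \eqref{kkt} give
\begin{equation}\label{twopoints}
n\mu\|h'-h\|^2\le\langle X'^\top r'-X^\top r,\ h'-h\rangle .
\end{equation}
Substituting $r'=(\ep'-X'h)-X'(h'-h)$ yields
\[
m'\|h'-h\|\le\|X'^\top(\ep'-X'h)-X^\top(\ep-Xh)\| .
\]
On a closed ball contained in $U$, $m'$ is bounded away from zero. Fixing $(\ep,X)$ shows that the solution is bounded on the ball. Letting both points vary then shows that it is Lipschitz there, and so is $r$. Rademacher's theorem gives differentiability almost everywhere.

At a point of differentiability, let $\dot h$ and $\dot r$ be the derivatives in a direction $(\dot\ep,\dot X)$. The limit of \eqref{twopoints} along this direction is
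\begin{equation}\label{infinitesimal}
n\mu\|\dot h\|^2\le\langle\dot X^\top r+X^\top\dot r,\ \dot h\rangle,\qquad\text{where}\quad \dot r=\dot\ep-\dot Xh-X\dot h .
\end{equation}

(i) Let $B=\partial h/\partial\ep$, so that $J=I_n-XB$. In the direction $(e_i,0)$, \eqref{infinitesimal} reads $n\mu\|Be_i\|^2\le\langle Je_i,e_i-Je_i\rangle$. Summing over $i$,
\[
\|J\|_F^2+n\mu\|B\|_F^2\le\tr J\le\sqrt n\,\|J\|_F ,
\]
and so $\|J\|_F^2\le n$. If $\mu=0$, then $J$ is the identity on $\ker B$, whence $\tr J\ge\|J\|_F^2\ge n-p\ge(1-\gamma)n$. If $\mu>0$, then $I_n=J+XB$ and the Cauchy--Schwarz inequality give
\[
n\le\big(\|J\|_F+\|X\|_{op}\|B\|_F\big)^2\le\big(1+\|X\|_{op}^2/(n\mu)\big)\tr J\lesssim\tr J .
\]

(ii) Take the direction $(t\eta,\eta a_0^\top)$ with $\eta\in\R^n$. Then $\dot r=W\eta$ by linearity, and $\dot r=-X\dot h$ because $\dot\ep=\dot Xh$. Put $N^2=\|X\dot h\|^2+n\mu\|\dot h\|^2$, so that $N^2\ge m\|\dot h\|^2$. By \eqref{infinitesimal},
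\[
N^2\le\langle\eta,r\rangle\langle a_0,\dot h\rangle\le|\langle\eta,r\rangle|\,N/\sqrt m .
\]
Hence $\|W\eta\|\le N\le|\langle\eta,r\rangle|/\sqrt m$ for every $\eta$, which proves both claims.
\end{proof}

\subsection{Proofs of the asymptotic normality results}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
By Proposition~\ref{prop:size}, $t^2\le\|h\|^2\lesssim R_*$. Thus $t^2/R_*$ is uniformly integrable, and $\rho_n\to0$. Set
\[
\delta=\rho_n\sqrt{nR_*}=\big(n\E[t^2]+R_*\big)^{1/2}.
\]
We will show that, for some $Z\sim N(0,1)$,
\begin{equation}\label{goal}
-\xi_0=\|r\|Z+O_\P(\delta),\qquad T=\|r\|Z+O_\P(\delta),\qquad V_0^{1/2}=\|r\|+O_\P(\delta).
\end{equation}
Proposition~\ref{prop:size} gives $\delta/\|r\|\lesssim\rho_n$, so the two expansions in the theorem follow on dividing \eqref{goal} by $\|r\|$. They imply $\Delta(a_0)\to0$ because $\Phi$ is continuous and $-Z\sim N(0,1)$.

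\emph{The statistics.} By Lemma~\ref{lem:deriv} and Proposition~\ref{prop:size},
\begin{equation}\label{Wsmall}
|\tr W|\le\|W\|_F\le\|r\|/\sqrt m\lesssim\sqrt{R_*}\le\delta .
\end{equation}
Consequently $\E\|D\|_F^2\le2n\E[t^2]+2\E\|W\|_F^2=O(\delta^2)$. Also $\E\|r\|^2<\infty$.

Given $(\ep,X_0)$, the map $z_0\mapsto r$ has the regularity required in Lemma~\ref{lem:gauss}. Indeed, if $\mu>0$ it is locally Lipschitz on $\R^n$. If $\mu=0$, then $X_0$ almost surely has rank $p-1\le n-2$, and the map is locally Lipschitz off the column space of $X_0$. Almost every line parallel to an axis misses that subspace.

Apply Lemma~\ref{lem:gauss} conditionally and take expectations. With $\bar r=\E_0[r]$ and $-\xi_0=z_0^\top r-\tr D$, this gives
\begin{equation}\label{linear}
\E\|r-\bar r\|^2+\E\big[(\xi_0+z_0^\top\bar r)^2\big]=O(\delta^2).
\end{equation}
Let $Z=z_0^\top\bar r/\|\bar r\|$, or $Z=z_0^\top e_1$ if $\bar r=0$. It is $N(0,1)$ because $\bar r$ is independent of $z_0$. By \eqref{linear}, $-\xi_0=\|\bar r\|Z+O_\P(\delta)$ and $\|\bar r\|=\|r\|+O_\P(\delta)$, which proves the first part of \eqref{goal}. The second part follows from \eqref{Wsmall}, since
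\[
T=z_0^\top r+t\tr J=-\xi_0+\tr W .
\]

\emph{The variances.} The case $V_0=\|r\|^2$ is trivial. The conditional standard deviation is a seminorm and $\Var_0[z_0^\top\bar r]=\|\bar r\|^2$, so \eqref{linear} gives
\[
\big|\Var_0[\xi_0]^{1/2}-\|\bar r\|\big|\le\E_0\big[(\xi_0+z_0^\top\bar r)^2\big]^{1/2}=O_\P(\delta).
\]
This settles $V_0=\Var_0[\xi_0]$. The other two choices have the form $\|r\|^2+\|J\|_F^2s^2$, with $s=t$ for $\widehat V(\theta)$ and $s=T/\tr J-t$ for $\check V(a_0)$. For both, Lemma~\ref{lem:deriv}(i) gives
\[
0\le V_0^{1/2}-\|r\|\le\sqrt n\,|t|+\sqrt n\,|T|/\tr J .
\]
The first term is $O_\P(\delta)$ by the definition of $\delta$. For the second, $T=O_\P(\sqrt{nR_*})$ by what was just proved and Proposition~\ref{prop:size}, while $n\lesssim\tr J$. That term is therefore $O_\P(\sqrt{R_*})=O_\P(\delta)$, and \eqref{goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
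The matrix $M=\E[hh^\top/\|h\|^2]$ is positive semi-definite with trace at most one, and $\overline S=\{v\in S^{p-1}:v^\top Mv\le4/a_p\}$.

(i) For any sequence $a_0\in\overline S$, the Cauchy--Schwarz inequality, the bound $t^2\le\|h\|^2$ and Proposition~\ref{prop:size} give
\[
\E[t^2/R_*]\le\E\big[\|h\|^4/R_*^2\big]^{1/2}\,\E\big[t^2/\|h\|^2\big]^{1/2}=O(a_p^{-1/2}).
\]
So $\Delta(a_0)\to0$ by Theorem~\ref{thm:one}. Choosing each $a_0$ within $1/n$ of the supremum proves (i).

(ii) Let $\zeta\sim N(0,I_p)$. The vector $v=\zeta/\|\zeta\|$ is uniform on $S^{p-1}$ and independent of $\|\zeta\|$, so $\E[\zeta^\top M\zeta\mid v]=p\,v^\top Mv$. By Jensen's inequality,
\[
\E\,e^{p\,v^\top Mv/4}\le\E\,e^{\zeta^\top M\zeta/4}=\det(I_p-M/2)^{-1/2}\le(1-\tr(M)/2)^{-1/2}\le\sqrt2 .
\]
Markov's inequality gives $\P(v\notin\overline S)\le\sqrt2\,e^{-p/a_p}$.

(iii) Here $\Sigma$ is the original covariance. The claim concerns the unit vectors $v_j=\Sigma^{-1/2}e_j/\|\Sigma^{-1/2}e_j\|$. Since $\|\Sigma^{-1/2}e_j\|^{-2}\le\|\Sigma\|_{op}$,
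\[
\sum_{j=1}^p v_j^\top Mv_j\le\|\Sigma\|_{op}\tr(\Sigma^{-1}M)\le\|\Sigma\|_{op}\|\Sigma^{-1}\|_{op}.
\]
Each $v_j\notin\overline S$ contributes more than $4/a_p$ to this sum, which proves (iii).
\end{proof}

\appendix
\section{Moments of the extreme singular values of a Gaussian matrix}\label{sec:appendix}

\begin{lemma}\label{lem:sv}
Let $G$ be an $n\times k$ matrix with iid $N(0,1)$ entries. If $k=O(n)$, then $\|G\|_{op}\lesssim\sqrt n$. If $\limsup k/n<1$, then $\sqrt n\lesssim s_{\min}(G)$.
\end{lemma}

\begin{proof}
By \cite[Theorem II.13]{DS}, for $x>0$ each of the events
\[
\|G\|_{op}\ge\sqrt n+\sqrt k+x,\qquad s_{\min}(G)\le\sqrt n-\sqrt k-x
\]
has probability at most $e^{-x^2/2}$. The first claim follows by integrating the tail.

For the second, let $Y=n/s_{\min}(G)^2$. There are constants $c,C>0$ with $\P(Y>C)\le e^{-cn}$. Moreover $Y\le n\tr[(G^\top G)^{-1}]$. Each diagonal entry of $(G^\top G)^{-1}$ is the inverse squared distance from one column of $G$ to the span of the others, so it is distributed as $1/\chi^2_{n-k+1}$. For a fixed integer $q\ge1$ and large $n$, its moment of order $2q$ is $\prod_{i=1}^{2q}(n-k+1-2i)^{-1}\le1$. Hence $\E[Y^{2q}]\le n^{4q}$, and the Cauchy--Schwarz inequality gives $\E[Y^q]\le C^q+n^{2q}e^{-cn/2}$.
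\end{proof}

\end{document}
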